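\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ssefe}{\textup{\textsc{S-SEFE}}}
\newcommand{\mc}{\mathcal}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\title{Simultaneous Planarity without Towers:\\ Tight Bounds for Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sunflower SEFE asks whether $k$ graphs, any two of which share the same subgraph, have planar drawings that agree on this subgraph. Depian et al.\ recently proved that the problem is fixed-parameter tractable in $k$ plus the vertex integrity $p$ of the union graph. Their bound is a tower of exponential height, and they asked whether the tower can be avoided. We show that it can, and we prove matching lower bounds in both parameters. Let $\Delta=(1+k/p)^{p^2}$. Every instance can be reduced to an equivalent subinstance on $2^{\Delta^{O(1)}}$ vertices, and hence solved in time $2^{2^{\Delta^{O(1)}}}+n^{O(1)}$. For every $k\ge3$ and every $p$ above an absolute constant, there are minimal no-instances on $2^{\Delta^{\Omega(1)}}$ vertices. Moreover, removing one exponential from the running time would imply $\EXP=\NEXP$.
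\end{abstract}

\section{Introduction}

Drawings of several related graphs are easiest to compare when each of them is free of crossings and their common parts look the same. The problem \textsc{Simultaneous Embedding with Fixed Edges} (SEFE) asks whether both goals can be met: its input consists of graphs $G_1,\dots,G_k$ on a common vertex set, and we seek planar drawings in which every vertex and every edge is drawn identically in all graphs that contain it.

We consider the \emph{sunflower case}, \ssefe, in which all pairwise intersections $G_i\cap G_j$ equal one \emph{shared graph} $G_\cap$. Every edge of the \emph{union graph} $G_\cup=G_1\cup\dots\cup G_k$ is then either \emph{shared} or belongs to a single graph $G_i$, in which case we say that it has \emph{color} $i$. A \emph{simultaneous drawing} is a drawing of $G_\cup$ in which only edges of two different colors may cross.

For $k\geq3$, SEFE is $\NP$-complete~\cite{GJPSS06}, and so is its sunflower case~\cite{Schaefer13,ADN15}. The case $k=2$ was very recently shown to be polynomial by Fink, Pfretzschner, and Rutter~\cite{FPR26}. The same authors had earlier started the parameterized study of \ssefe, showing among other things that it is fixed-parameter tractable in $k$ plus the vertex cover number of $G_\cup$~\cite{FPR23}. Here $k$ cannot be dropped from the parameter unless $\mathsf P=\NP$~\cite{DFFGPR25}.

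The \emph{vertex integrity} of a graph $G$ is the least $p$ for which there is a set $X$ of at most $p$ vertices such that every component of $G-X$ has at most $p-|X|$ vertices. Depian, Fink, Firbas, Ganian, Pfretzschner, and Rutter~\cite{DFFGPR26} proved that \ssefe\ is fixed-parameter tractable in $k$ plus the vertex integrity $p$ of $G_\cup$, whereas it is $\NP$-hard for $k=3$ and pathwidth~$5$. Their algorithm applies brute force to a subinstance whose size is bounded by a tower of $2$'s of height $O(\psi^2(k+2)^{\psi^2+1})$, where $\psi=O(kp)$, and they ask whether the tower can be avoided. The tower comes from \emph{Ramsey pruning}, a technique introduced for linear layouts~\cite{DFGS25} and also used for twin-width~\cite{GR26}. A related metatheorem covers all of Strict NP on structures of bounded treedepth, but it gives no closed-form bound on the parameter dependence~\cite{DGGGW26}. To our knowledge, no elementary bound for \ssefe\ was known.

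\smallskip
\noindent\textbf{Contributions.}\quad
We answer this question and determine the dependence on both parameters. It is governed by the quantity
\[
 \Delta=\Delta(p,k):=(1+k/p)^{p^2},
\]
which is $2^{\Theta(kp)}$ for $k\le p$ and is polynomial in $k$ for fixed $p$. Throughout, constants hidden in asymptotic notation are absolute unless stated otherwise.

\begin{theorem}\label{thm:main}
Given an instance of \ssefe\ of size $n$ with $k$ input graphs whose union graph has vertex integrity $p$, one can compute in time $p^{O(p)}n^{O(1)}$ an equivalent induced subinstance with $2^{\Delta^{O(1)}}$ vertices. Consequently, \ssefe\ can be solved in time $2^{2^{\Delta^{O(1)}}}+n^{O(1)}$.
\end{theorem}

As in~\cite{DFFGPR26}, we keep a bounded number of components of $G_\cup-X$ of each isomorphism type and show that a drawing of the remaining graph can be modified to accommodate the deleted copies. Such an argument sets aside the rare types, say $s$ components in total, and needs every other type to be frequent compared to $s$. Types that are not frequent enough are set aside in turn, and the argument is repeated. The Ramsey bound in~\cite{DFFGPR26} is more than exponential in $s$, and there is one round per type.

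We improve both aspects. First, planarity shows that a number of copies \emph{linear} in $s$ suffices to find a \emph{thin} copy, which can be replaced by arbitrarily many parallel ones. The underlying principle is classical in surface topology: all but a few members of a large family of disjoint arcs are parallel to their neighbors. Replication along a representative also appears in the crossing number algorithm of Hlin\v{e}n\'y and Sankaran~\cite{HS19}. Second, the space needed by a thin component is described by a small colored graph, its \emph{track}, and components with the same track are interchangeable even if their types differ. A single drawing contains only $\Delta^{O(1)}$ tracks, and this bounds the number of rounds.

The resulting size bound is optimal up to the constant in the exponent of $\Delta$. Call a no-instance an \emph{obstruction} if deleting any vertex turns it into a yes-instance. An obstruction has no equivalent proper induced subinstance.

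\begin{theorem}\label{thm:obstructions}
There is a constant $p_0$ such that, for all $k\ge3$ and $p\ge p_0$, the largest obstruction with $k$ input graphs and vertex integrity at most $p$ has $2^{\Delta^{\Theta(1)}}$ vertices.
\end{theorem}

For three graphs, for example, the answer is $2^{2^{\Theta(p)}}$. Finally, the additional exponential spent on brute force is also needed, under complexity assumptions.

\begin{theorem}\label{thm:time}
There is a constant $p_0$ such that the following holds for \ssefe\ on $k$ graphs with vertex integrity at most $p$, even if $k\ge3$ is fixed, and also if $p\ge p_0$ is fixed.
\begin{enumerate}
\item It cannot be solved in time $2^{\Delta^{O(1)}}n^{O(1)}$ unless $\EXP=\NEXP$.
\item It cannot be solved in time $2^{2^{\Delta^{o(1)}}}n^{O(1)}$ unless $\NEXP\subseteq\mathsf{DTIME}\bigl(2^{2^{n^{o(1)}}}\bigr)$.
\end{enumerate}
On the other hand, if $\EXP=\NEXP$, then \ssefe\ can be solved in time $2^{(k+2)^{O(p^2)}}+n^{O(1)}$.
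\end{theorem}

By the last statement, a triply exponential lower bound cannot be proved without separating $\EXP$ from $\NEXP$.

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$. We use the elementary estimates $\Delta\ge\max\{kp,2^p\}$ and
\begin{equation}\label{eq:delta}
 \log\Delta=\Theta\bigl(p\cdot\min\{p,k\}\cdot\log\max\{2,k/p\}\bigr).
\end{equation}
The function $\Delta$ is increasing in both arguments, and increasing one of them by $1$ raises it to at most its fourth power.

\paragraph{Drawings.}
All drawings are piecewise linear and lie on the oriented sphere. We use the characterization of J\"unger and Schulz~\cite[Theorem~4]{JS09} in the following form. It is stated there for two graphs; in the sunflower case it extends to any $k$ by matching each drawing with the first one (see also~\cite[Section~2]{DFFGPR26}).

\begin{fact}\label{fact:js}
An instance of \ssefe\ is a yes-instance if and only if $G_1,\dots,G_k$ have planar drawings that agree on the cyclic order of the shared edges around every vertex and, for every directed shared cycle $Z$, on the set of vertices to the left of $Z$.
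\end{fact}

\paragraph{Components and Types.}
Fix a set $X$ witnessing that $G_\cup$ has vertex integrity at most $p$. A \emph{component} is a connected component $B$ of $G_\cup-X$ together with its edges to $X$. We write $B_i$ and $B_\cap$ for its restrictions to the edges of $G_i$ and $G_\cap$. Two components have the same \emph{type} if there is an isomorphism between them that fixes $X$ pointwise and preserves shared edges and colors. There are at most $d:=p(k+2)^{p^2}$ types. In a yes-instance, each $B_i$ is planar and has at most $3p$ edges, so $B$ has at most
\[
 q:=\min\{p^2,3kp\}
\]
edges. A type is \emph{free} if adding a copy of it to a yes-instance that already contains a copy always gives a yes-instance. Types without edges to $X$ are free. In particular, all types are free if $X=\emptyset$, so we assume $X\ne\emptyset$.

\paragraph{Holes and Ports.}
Let $\Gamma$ be a simultaneous drawing. Around each $x\in X$ we remove a small open disk, called a \emph{hole}. This leaves a surface $\Sigma$ with one boundary circle for each $x\in X$, oriented as the boundary of $\Sigma$. Each edge at $x$ now ends in its own point of this circle, called a \emph{port}. Conversely, contracting the holes turns a drawing on $\Sigma$ into a drawing on the sphere. We identify a component with its drawing on $\Sigma$. It is a connected set, even after its ports are removed, and it is disjoint from all shared edges other than its own.

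On each circle we fix a \emph{base point} that is not a port. Traversing the circles one after another from their base points gives the \emph{boundary order} on $\partial\Sigma$. An \emph{$i$-path} is a path between two ports in the drawing of $G_i$ on $\Sigma$. After rearranging a few intervals of the boundary, disjoint $i$-paths behave like non-crossing chords.

\begin{lemma}\label{lem:cut}
For each $i\in[k]$ there is a set $\Pi_i\subseteq\partial\Sigma$ of at most $3p$ points, including the base points, with the following property. The at most $3p$ oriented intervals of $\partial\Sigma\setminus\Pi_i$, called \emph{$i$-segments}, can be concatenated to a linear order $<_i$ such that the ends of two disjoint $i$-paths do not alternate in $<_i$, provided that both paths lie in components without a port in $\Pi_i$.
\end{lemma}
\begin{proof}
Take an inclusion-maximal set $F$ of pairwise disjoint $i$-paths that forms a forest on the holes, and let $\Pi_i$ consist of their ends and the base points. Walking around a tree of this forest, including its holes, traverses each of its $i$-segments once. Let $<_i$ be the concatenation of these walks over all trees. A path as in the statement is disjoint from $F$, so by maximality both of its ends lie on the same tree. A tree with its holes is a connected and simply connected set. By the Jordan curve theorem, the ends of two disjoint paths outside it cannot alternate along the walk around it.
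\end{proof}

\section{A Doubly Exponential Kernel for Vertex Integrity and $k$}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. Fix a simultaneous drawing $\Gamma$ of some instance, together with sets $\Pi_i$ and orders $<_i$ as in Lemma~\ref{lem:cut}, and let $\Pi_0=\Pi_1\cup\dots\cup\Pi_k$. We first describe the components that can be replicated.

\begin{definition}[Thin component]\label{def:thin}
Let $B$ be a component with at least one port. A \emph{clustering} of $B$ is a set of pairwise disjoint closed intervals of $\partial\Sigma\setminus\Pi_0$, called \emph{clusters}, that cover the ports of $B$ and whose ends are ports of $B$. A cluster may be a single point. For $i\in[k]$, take the union of $B_i$ and the clusters that contain a port of $B_i$. Those connected pieces of this union that contain a cluster are the \emph{$i$-strands} of $B$. The component $B$, together with its clustering, is \emph{thin} if
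\begin{enumerate}
\item[(T1)] every strand contains at most two clusters,
\item[(T2)] no path of $B_\cap$ joins ports in different clusters,
\item[(T3)] every simple closed curve in a strand or in $B_\cap$ has all holes on one side, and
\item[(T4)] the multigraph on the clusters that has an edge of color $i$ for each $i$-strand with two clusters is bipartite.
\end{enumerate}
A set of thin components is \emph{separated} if the clusters of its members are pairwise disjoint.
\end{definition}

Our first main lemma says that a fixed fraction of the copies of a type is thin, no matter how many copies there are and what else is in the drawing. We defer its proof to Section~\ref{sec:thin}.

\begin{lemma}\label{lem:thin}
There is an integer $C=2^{(kp)^{O(1)}}$ such that every set of $N\ge C$ components of $\Gamma$ of the same non-free type contains a separated set of at least $N/C$ thin components.
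\end{lemma}

Here and below, we may assume $kp\ge2$. Next, we record what a thin component requires of its surroundings.

\begin{definition}[Track]\label{def:track}
The \emph{track} of a thin component $B$ is the following multigraph. Each cluster containing a shared port of $B$ gives a \emph{shared node}. Each other cluster gives one \emph{private node of color $i$} for each color $i$ that occurs among the ports of $B$ in it. Every node is labeled by the vertex of $X$ on whose circle it lies. The \emph{$i$-nodes} are the shared nodes and the private nodes of color $i$; they correspond bijectively to the clusters in $i$-strands. Each $i$-strand with two clusters gives an edge of color $i$ between the two corresponding $i$-nodes. We identify tracks that are isomorphic, respecting labels, kinds of nodes, and colors.
\end{definition}

The edges of each color form a matching in the track, and the track is bipartite by (T4).

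\begin{lemma}\label{lem:tracks}
There is an integer $T=\Delta^{O(1)}$ such that the thin components of $\Gamma$, over all clusterings, have at most $T$ different tracks.
\end{lemma}
\begin{proof}
Let $B$ be thin. Its track has at most $3p$ shared nodes, which we number in boundary order. Call an $i$-node \emph{$i$-active} if it is private or incident to an edge of color $i$. There are at most $q$ private nodes. By (T2), an $i$-strand with two clusters contains an edge of color $i$, so the track has at most $q$ edges. Hence there are at most $3q$ pairs $(i,u)$ such that $u$ is $i$-active. We record
\begin{enumerate}
\item[(a)] the number of shared nodes on each circle;
\item[(b)] the set of pairs $(i,j)$ such that the $j$th shared node is $i$-active;
\item[(c)] for each $i$ and each $i$-segment, the number of $i$-active nodes in it;
\item[(d)] a word that lists, for $i=1,\dots,k$ and for the $i$-active nodes in boundary order, whether the node is shared or private, and whether in color $i$ it is unmatched, matched to a $<_i$-larger node, or matched to a $<_i$-smaller node.
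\end{enumerate}
These data determine all nodes with their labels, as well as the order $<_i$ on the $i$-active nodes. The track edges of color $i$ are witnessed by pairwise disjoint $i$-paths, so they do not alternate in $<_i$ by Lemma~\ref{lem:cut}. A non-crossing matching is determined by its sets of left and right ends. Thus the data determine the track.

There are at most $2^{4p}$ choices for (a) and at most $7^{3q}$ for (d). For each of (b) and (c), there are at most
\[
 \binom{3kp+3q}{3q}\le\bigl(e(1+kp/q)\bigr)^{3q}
\]
choices. If $q=3kp$, the product is $2^{O(kp)}$. If $q=p^2$, then $k\ge p/3$ and the product is $(1+k/p)^{O(p^2)}$. In both cases it is $\Delta^{O(1)}$.
\end{proof}

Our second main lemma, proved in Section~\ref{sec:insert}, says that one thin component makes room for any number of components with the same track.

\begin{lemma}\label{lem:insert}
Let $\Gamma_0$ arise from $\Gamma$ by deleting components, and let $\mc R$ be a separated set of thin components of $\Gamma$ whose clusters contain no port of $\Gamma_0$. Add to the instance drawn by $\Gamma_0$ any number of copies of thin components of $\Gamma$, each of which has the same track as some member of $\mc R$. The result is a yes-instance.
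\end{lemma}

We now combine the three lemmas.

\begin{lemma}\label{lem:truncate}
There is an integer $M=2^{\Delta^{O(1)}}$ with the following property. If $\mc I'$ arises from an instance $\mc I$ by deleting all but $M$ copies of every type that has more than $M$ copies, then $\mc I$ and $\mc I'$ are equivalent.
\end{lemma}
\begin{proof}
Let $Q=4p^2dCT^2$ and $M=CTQ^T$. Since $\Delta\ge kp$, we have $\log M=\Delta^{O(1)}$. A drawing of $\mc I$ restricts to one of $\mc I'$. Conversely, let $\Gamma$ be a simultaneous drawing of $\mc I'$.

For $j\ge0$, let $\mc T_j$ be the set of tracks $\tau$ such that $\Gamma$ has a separated set of $Q^j$ thin components with track $\tau$. We have $\mc T_0\supseteq\mc T_1\supseteq\cdots$ and $|\mc T_0|\le T$, so $\mc T_j=\mc T_{j+1}$ for some $j\le T$. Call a non-free type \emph{large} if it has at least $CTQ^j$ copies in $\mc I'$. Every type that lost a copy is free or large. By Lemmas~\ref{lem:thin} and~\ref{lem:tracks}, every large type has a thin copy whose track lies in $\mc T_j$, and hence in $\mc T_{j+1}$.

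Obtain $\Gamma_0$ from $\Gamma$ by deleting all copies of large types and all but one copy of each free type. Including the ports of edges within $X$, it has at most $2p^2dCTQ^j$ ports. For each $\tau\in\mc T_{j+1}$, fix a separated set of $Q^{j+1}$ thin components with track $\tau$, and choose a member $R_\tau$ uniformly and independently at random. Any given point lies in a cluster of $R_\tau$ with probability at most $Q^{-j-1}$. So the probability that a cluster of some $R_\tau$ contains a port of $\Gamma_0$, or a port of $R_{\tau'}$ for some $\tau'\ne\tau$, is at most
\[
 T\,(2p^2dCTQ^j+Tp^2)\,Q^{-j-1}\le 3/4 .
\]
Fix a choice for which this does not happen. Since the ends of clusters are ports, the chosen components form a separated set. By Lemma~\ref{lem:insert}, we can add all components of $\mc I$ of large types to the instance drawn by $\Gamma_0$ and obtain a yes-instance. Adding the missing copies of free types shows that $\mc I$ is a yes-instance.
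\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The value $p$ and a witness $X$ can be found in time $p^{O(p)}n^{O(1)}$~\cite{DDH16}. Within the same time we determine the type of each component by trying all orders of its vertices. Lemma~\ref{lem:truncate} gives an equivalent induced subinstance with at most $p+pdM=2^{\Delta^{O(1)}}$ vertices. Since \ssefe\ is in $\NP$, this subinstance can be solved in time $2^{2^{\Delta^{O(1)}}}$. Finally, $p^{O(p)}n^{O(1)}\le p^{O(p)}+n^{O(1)}$, because $xy\le x^2+y^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:thin}}\label{sec:thin}

Put
\[
 D=1+2k+6p+(k+1)2^p+6q(k+1)^q,\qquad \Lambda=24q^3D,\qquad C=3kp\,\Lambda^{q+1}.
\]
Let $\mc B$ be a set of $N\ge C$ components of the same non-free type. Each of them has at least one and at most $q$ ports. We first find a large subset $\mc B'$ and a division of the boundary into $m$ cells, where $m$ is much smaller than $|\mc B'|$. We then discard at most $Dm$ members of $\mc B'$, after which the remaining ones are thin and separated.

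\step{Choosing the clusters.}
A \emph{gap} of $B\in\mc B$ is one of the at most $q$ open intervals into which the ports of $B$ divide the circles that contain them. Its \emph{weight} is the number of ports of members of $\mc B$ in it. For each $B$, one of the $q+1$ ranges $(\Lambda^j,\Lambda^{j+1}]$, $0\le j\le q$, contains the weight of none of its gaps. Hence there are $K\in\{1,\Lambda,\dots,\Lambda^q\}$ and at least $N/(q+1)$ members each of whose gaps is either \emph{light}, with weight at most $K$, or \emph{heavy}, with weight greater than $\Lambda K$.

On these members, draw an arc from $B$ to $B'$ if a light gap of $B$ contains a port of $B'$. This digraph has out-degree at most $qK$, so its underlying graph is $(2qK+1)$-colorable. It therefore has an independent set $\mc B'$ of size
\[
 N'\ge \frac{N}{(q+1)(2qK+1)}\ge\frac{N}{6q^2K}.
\]
Let $U(B)$ be the union of the ports and the light gaps of $B$. The sets $U(B)$ for $B\in\mc B'$ are pairwise disjoint.

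The \emph{pins} are the points of $\Pi_0$ and every $(\Lambda K)$th port of the members of $\mc B$, counted in boundary order. Every heavy gap contains a pin. Since $N\ge C\ge 3kp\Lambda K$, the number $m$ of pins satisfies
\begin{equation}\label{eq:pins}
 m\le 3kp+\frac{qN}{\Lambda K}\le\frac{2qN}{\Lambda K}\le\frac{12q^3N'}{\Lambda}=\frac{N'}{2D}.
\end{equation}
The pins divide $\partial\Sigma$ into $m$ open intervals, the \emph{cells}. Discard the at most $m$ members $B\in\mc B'$ for which $U(B)$ contains a pin. For each remaining $B$, the connected pieces of $U(B)$ form a clustering. Clusters of different members are disjoint, each cluster lies in a cell, and \emph{different clusters of the same member lie in different cells}.

\step{Condition (T1).}
Fix $i$. The $i$-strands of the remaining members are pairwise disjoint connected sets. For each cell, place a vertex in the adjacent hole and join it to the clusters of $i$-strands in this cell. Contracting the strands gives a simple planar bipartite graph. If $t$ strands have at least three clusters, then Euler's formula gives $3t\le2(t+m)$, so $t\le2m$. We discard at most $2km$ members to ensure (T1). The same planar graph shows:
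\begin{equation}\label{eq:pairs}
 \text{for each $i$, the $i$-strands with two clusters join at most $3m$ different pairs of cells.}
\end{equation}

\step{Condition (T2).}
Suppose that more than $6pm$ of the remaining members have a shared path between two clusters. Such a path lies in a $1$-strand. By~\eqref{eq:pairs}, we find $t>2p$ such paths, in different members, that join the same two cells $c$ and $c'$. Together with the shortest subintervals of $c$ and $c'$ containing their ends, they form a plane graph with $t$ faces, each of which is incident to two of the paths. At most $p$ faces contain a hole. Thus one of the paths, belonging to a member $B$, is incident to two faces without holes.

Each of these two faces is a quadrilateral bounded by two paths and by subintervals of $c$ and $c'$. Together they form a rectangle that meets $\partial\Sigma$ exactly in two opposite sides. Its other two sides are shared paths of other members, which $B$ cannot cross. Hence all of $B$ is drawn in this rectangle, with its ports on the two opposite sides. Let $x,y\in X$, possibly equal, be the vertices whose circles contain $c,c'$.

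Now take any simultaneous drawing containing a copy of $B$. This copy has a shared path from the circle of $x$ to the circle of $y$, and no edge crosses this path. After deleting the copy, we can place two copies of the rectangle side by side along the path. So the type of $B$ is free, a contradiction. We therefore ensure (T2) by discarding at most $6pm$ members.

\step{Condition (T3).}
Fix a partition of the holes into two nonempty sets, and fix $i$. Suppose that three members have simple closed curves in their $i$-strands that induce this partition. The curves are disjoint, so one of them lies in the open annulus between the other two. This annulus contains no hole and hence no port. But the strand containing the middle curve is connected, avoids the other two curves, and contains a port, a contradiction. The same argument applies to curves in $B_\cap$, with the whole component in place of the strand. There are at most $2^{p-1}$ partitions, so we ensure (T3) by discarding at most $(k+1)2^p$ members.

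\step{Condition (T4).}
A member $B$ that violates (T4) has clusters $a_0(B),a_1(B),\dots,a_\ell(B)=a_0(B)$, with $\ell\le q$ odd, such that $a_{r-1}(B)$ and $a_r(B)$ are distinct and joined by an $i_r$-path of $B$. Fix the word $i_1\cdots i_\ell$, and let $\mc F$ be the set of remaining members with such a cycle, one cycle being chosen for each. Let $\prec_r$ order $\mc F$ according to the boundary order of the clusters $a_r(B)$.

For fixed $r$, partition $\mc F$ into \emph{blocks} according to the ordered pair $(c,c')$ of cells containing $a_{r-1}(B)$ and $a_r(B)$. There are at most $6m$ blocks by~\eqref{eq:pairs}. The cells $c\ne c'$ are intervals of $<_{i_r}$, so by Lemma~\ref{lem:cut} the ends of the paths of two members $B,B'$ of a block are nested. Thus $\prec_{r-1}$ and $\prec_r$ order the block oppositely. Suppose that the path of a third member has one end between the ends of these two paths in $c$. Its other end is not in $c$, so by Lemma~\ref{lem:cut} it lies between their ends in $c'$. The same holds with $c$ and $c'$ exchanged. Hence every block is an interval of both $\prec_{r-1}$ and $\prec_r$.

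It follows that, with fewer than $6m$ exceptions, two members that are adjacent in $\prec_{r-1}$ are adjacent in $\prec_r$, in the opposite order. If $|\mc F|>6m\ell$, then some pair that is adjacent in $\prec_0$ stays adjacent in all $\ell$ steps and is reversed each time. This is impossible, since $\ell$ is odd and ${\prec_\ell}={\prec_0}$. So $|\mc F|\le6qm$. There are at most $(k+1)^q$ words, so we ensure (T4) by discarding at most $6q(k+1)^qm$ members.

\smallskip
In total we have discarded at most $Dm\le N'/2$ members, by~\eqref{eq:pins}. The others form a separated set of at least $N/(12q^2\Lambda^q)\ge N/C$ thin components.\qed

\subsection{Proof of Lemma~\ref{lem:insert}}\label{sec:insert}

We extend the drawing of each input graph separately and then apply Fact~\ref{fact:js}. Call the vertices and edges of $\Gamma_0$ \emph{old}. No $R\in\mc R$ belongs to $\Gamma_0$, since $R$ has a port in one of its clusters. The union of $R$ and its clusters is connected and avoids all old vertices and old shared edges. It therefore lies in a single region $f_R$ of their complement in $\Sigma$. Assign each new copy to a member of $\mc R$ with the same track, and fix an isomorphism between the two tracks.

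\step{Reserving space.}
For each node $u$ of the track of each $R\in\mc R$, choose a point $z_u$ in its cluster. Fix $i$. The $i$-strands of the members of $\mc R$ are pairwise disjoint compact sets that avoid the old part of $G_i$. For each track edge $uv$ of color $i$, we can therefore draw an arc from $z_u$ to $z_v$ through the interior of $\Sigma$, close to the corresponding strand, such that these arcs avoid each other, the old part of $G_i$, and the points $z_w$ of all other $i$-nodes.

Suppose that $h$ copies are assigned to $R$. For each node $u$ of its track, choose $h$ disjoint intervals $J_u^1,\dots,J_u^h$ of $\partial\Sigma$ very close to $z_u$. Fix a bipartition of the track. We number these intervals along the orientation of $\partial\Sigma$ if $u$ is in the first class, and against it otherwise. This choice does not depend on $i$.

Parallel arcs on an oriented surface meet the boundary in opposite orders at their two ends. Hence, along the arc of an edge $uv$ of color $i$, there are $h$ disjoint thin rectangles, the $s$th of which has $J_u^s$ and $J_v^s$ as opposite sides. For each $i$-node $u$ without an edge of color $i$, take a small half-disk on each $J_u^s$. We call these rectangles and half-disks \emph{$i$-slots}. They are pairwise disjoint and avoid the old part of $G_i$, and those of $R$ lie in $f_R$.

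\step{Filling the slots.}
Suppose that the $s$th copy assigned to $R$ is a copy of the thin component $B$, and consider $B$ in $\Gamma$. By (T3), all holes lie in one face of any $i$-strand of $B$. Adding all other faces to the strand gives a connected and simply connected subset of $\Sigma$. A thin regular neighborhood of this set in $\Sigma$ is a closed disk, the \emph{sleeve} of the strand, which meets $\partial\Sigma$ in one interval around each of its one or two clusters. Every $i$-strand touches a hole, so it lies in the face containing the holes of every other $i$-strand. We may thus take the sleeves of the $i$-strands of $B$ pairwise disjoint, and such that every connected piece of $B_i$ either lies in a sleeve or is disjoint from all sleeves. The pieces of the second kind have no ports; we call their union the \emph{remainder}.

Map each sleeve, with the part of $B_i$ in it, onto the $s$th $i$-slot of the corresponding edge or node. We use an orientation-preserving homeomorphism that takes the boundary interval of each node $u$ to $J_u^s$. View the remainder as a drawing in the plane, with a point of a hole at infinity, and place a scaled-down copy of it in a small disk in $f_R$. We choose this disk disjoint from the $i$-slots, the other such disks, and the old part of $G_i$. Doing so for all new copies gives a planar drawing $\Gamma_i$ of the $i$th graph of the enlarged instance.

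\step{Consistency.}
Rotations at vertices outside $X$ are inherited from $\Gamma$. On the circles, old ports have not moved. The new shared ports of a cluster lie in an interval $J_u^s$ that does not depend on $i$, in their order from $\Gamma$. So all $\Gamma_i$ agree on the cyclic orders of shared edges.

Let $Z$ be a directed shared cycle. If all its edges are old, then $Z$ and all old vertices are drawn identically in all $\Gamma_i$. A vertex of a copy assigned to $R$ lies in $f_R$ in every $\Gamma_i$, and hence always on the same side of $Z$.

Otherwise, $Z$ uses an edge of a new copy of a thin component $B$. Then $Z$ either avoids $X$ or, by (T2), is a path of this copy between two ports of the same cluster. In the latter case, we close it along the cluster. In either case, the corresponding curve in $\Gamma$ has a side without holes by (T3), which we call its \emph{inside}. Fix $i$. If the curve lies in a sleeve, then so does its inside. If it lies in the remainder, then its inside is its bounded side, and it meets no sleeve because sleeves are connected and touch holes. In both cases, the side of $Z$ without holes in $\Gamma_i$ contains exactly those vertices of this copy whose originals lie inside the curve in $\Gamma$. It is the left side in $\Gamma_i$ if and only if it is the left side in $\Gamma$. Neither statement depends on $i$, so Fact~\ref{fact:js} completes the proof.\qed

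\section{Matching Lower Bounds for $k\ge3$}\label{sec:lower}

In this section we prove Theorems~\ref{thm:obstructions} and~\ref{thm:time}. We first show that \ssefe\ can express an ordering problem in which $\Delta^{\Omega(1)}$ positions can be prescribed. We then use $O(L)$ prescribed positions to force a rigid sequence of $2^L$ points, on which we lay out a computation.

\begin{definition}[Channel system]
A \emph{channel system} consists of a finite set $P$ of \emph{points} and a list of \emph{channels}, which are subsets of $P\times P$. Some points may have an \emph{address}, which is a rational number. A \emph{solution} is a linear order $<$ on $P$ such that
\begin{enumerate}
\item[(S1)] no channel contains pairs $(a,b)$ and $(a',b')$ with $a<a'$ and $b'<b$, and
\item[(S2)] of two points with different addresses, the one with the smaller address comes first.
\end{enumerate}
A \emph{gadget} is a connected component of the graph on $P$ formed by the pairs of all channels.
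\end{definition}

Channels are directed versions of the queues in a queue layout~\cite{HR92}. To represent them, we synchronize the rotations of shared stars by two of the input graphs, as in the hardness proofs of~\cite{ADN15,DFFGPR26}. The main point of the next lemma is the number of addresses.

\begin{lemma}\label{lem:channels}
For all constants $c$ and $r$ there are constants $\varepsilon>0$ and $p_0$ such that the following holds for all $k\ge3$ and $p\ge p_0$. A channel system with at most $r$ channels, at most $c$ points per gadget, and at most $\Delta^\varepsilon$ distinct addresses can be transformed, in time polynomial in its size and $\Delta$, into an equivalent instance of \ssefe\ with $k$ input graphs and vertex integrity at most $p$. Moreover, the gadgets are represented by disjoint vertex sets, and deleting such a set gives an instance equivalent to the system without that gadget.
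\end{lemma}
\begin{proof}
In this proof, hidden constants may depend on $c$ and $r$. Assume $c\ge3$, and put
\[
 h=\Bigl\lfloor\frac p{4c+18}\Bigr\rfloor,\quad
 g=\min\{h,k-2\},\quad
 \beta=2\max\Bigl\{1,\Bigl\lfloor\frac{k-2}h\Bigr\rfloor\Bigr\},\quad
 m=\Bigl\lfloor\frac{gh-r-2}2\Bigr\rfloor .
\]
Then $g\beta/2\le k-2$. For large $p_0$ we have $m\log\beta=\Theta(\log\Delta)$ by~\eqref{eq:delta}, and we choose $\varepsilon$ such that $\beta^m\ge\Delta^\varepsilon$.

\step{Step 1: Replacing addresses by channels.}
Replace the addresses by strings of length $m$ over $\{0,\dots,\beta-1\}$, called \emph{labels}, such that their order becomes the lexicographic order. For every string of length $m$, add a dummy point with this label. We add channels $D_{j,\delta}$ for $j\in[m]$ and $0\le\delta<\beta$, and two further channels, as follows.
\begin{itemize}
\item For each $j\in[m]$, each string $\pi$ of length $j-1$, and each $1\le\delta<\beta$, add a \emph{separator} $(j,\pi,\delta)$. It consists of three points $s^-,s,s^+$ with $(s^-,s)\in D_{j,\delta}$ and $(s,s^+)\in D_{j,\delta-1}$. The points $s^-$ and $s^+$ are labeled by the predecessor and the successor of $\pi$ among the strings of length $j-1$, if these exist.
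\item For every labeled point $z$ and every position $j$ of its label, put the \emph{loop} $(z,z)$ into $D_{j,\delta}$, where $\delta$ is the $j$th digit of the label.
\item Add three \emph{markers} $\mu_1,\mu_2,\mu_3$ and the channel $\{(\mu_1,\mu_2),(\mu_2,\mu_3)\}$. Add a channel that contains $(z,\mu_2)$ for all labeled points $z$, as well as $(s^-,\mu_1)$ and $(s^+,\mu_3)$ for all unlabeled points $s^-$ and $s^+$.
\end{itemize}
The new system has no addresses. We show that it is equivalent to the old one.

Take a solution of the new system. The markers are ordered monotonically, and after reversing the solution if necessary we have $\mu_1<\mu_2<\mu_3$. Then all unlabeled $s^-$ precede, and all unlabeled $s^+$ follow, all labeled points. We show by induction on $j$ that points whose labels have different prefixes of length $j$ are ordered like these prefixes. By induction and thanks to the dummy points, it suffices to consider points $z$ and $z'$ with prefixes $\pi(\delta-1)$ and $\pi\delta$. For the separator $(j,\pi,\delta)$, we already know that $z<s^+$ and $s^-<z'$. Condition (S1) gives $z<s$ in $D_{j,\delta-1}$ and $s<z'$ in $D_{j,\delta}$. So $z<z'$, and the case $j=m$ yields (S2).

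Conversely, take a solution of the old system. For a string $\pi$ of length at most $m$, let $\lo(\pi)$ be its value in base $\beta$ after appending zeros up to length $m$, and let $\hi(\pi)=\lo(\pi)+\beta^{m-|\pi|}$. Place the old points on the real line in the given order, such that those with label $\alpha$ lie in the middle third of $[\lo(\alpha),\hi(\alpha)]$. Place the dummy point with label $\alpha$ there as well. With $\eta_j=j/(4m)$, place the points of the separator $(j,\pi,\delta)$ at
\[
 s^-=\lo(\pi)-\eta_j,\qquad s=\lo(\pi\delta),\qquad s^+=\hi(\pi)+\eta_j .
\]
Place the markers anywhere in increasing order, and break ties arbitrarily. The labeled points lie in $(0,\beta^m)$, the unlabeled $s^-$ to the left of this interval, and the unlabeled $s^+$ to its right. So the two marker channels satisfy (S1). Apart from loops, $D_{j,\delta}$ contains, for each $\pi$ of length $j-1$, the pairs
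\[
 \bigl(\lo(\pi)-\eta_j,\ \lo(\pi\delta)\bigr)\ \text{ if }\delta>0,
 \qquad
 \bigl(\hi(\pi\delta),\ \hi(\pi)+\eta_j\bigr)\ \text{ if }\delta<\beta-1 .
\]
Listed in this order for increasing $\pi$, they increase strictly in both coordinates. A loop of $D_{j,\delta}$ belongs to an old point, a dummy point, or a separator with first index greater than $j$. It therefore lies in an interval $[\lo(\pi\delta),\hi(\pi\delta)]$, at distance more than $\eta_j$ from its ends, and so not between the two points of any of the pairs above. Hence (S1) holds.

\step{Step 2: Replacing channels by stars.}
Let $P$ be the point set of the new system, and let $\bot$ be an additional element. The shared graph consists of $2h$ stars and of the isolated subdivision vertices introduced below. Star $t$ has a leaf $a^t$ for every $a\in P\cup\{\bot\}$. Its rotation defines a linear order $<^t$ on $P$, read starting from $\bot^t$, clockwise for odd $t$ and counterclockwise for even $t$.

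Suppose that an odd star $t$ and an even star $t'$ are joined by a subdivided edge $\bot^t\bot^{t'}$ and by edges $a^tb^{t'}$, possibly subdivided, for all $(a,b)$ in a set $D\subseteq P\times P$. The two stars and the first edge form a tree. A walk around it visits the leaves of star $t$ in the order $<^t$ and then those of star $t'$ in the reverse of $<^{t'}$. So the rotations extend to a planar embedding if and only if $D$ contains no pairs $(a,b)$ and $(a',b')$ with $a<^ta'$ and $b'<^{t'}b$.

Join the stars $t$ and $t+1$ in this way for each $t<2h$, with $D=\{(a,a):a\in P\}$ and all edges subdivided, using color $1$ for odd $t$ and color $2$ for even $t$. This forces all orders $<^t$ to be equal.

Next, divide the channels into at most $gh$ groups, each consisting of at most $\beta/2$ pairwise disjoint channels. For each $j$, the channels $D_{j,\delta}$ are pairwise disjoint and form two groups. Each of the at most $r+2$ other channels forms a group by itself. Choose $g$ disjoint perfect matchings between the odd and the even stars, and give each matching its own set of $\beta/2$ colors from $\{3,\dots,k\}$. Assign each group to its own matched pair of stars. Join these two stars as above for each channel of the group, using a different color of the matching for each channel and subdividing only the edge between the $\bot$-leaves. Since the channels of a group are disjoint, no parallel edges arise.

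In every color, each star is joined to at most one other star. The shared graph is a forest, so by Fact~\ref{fact:js} the instance is a yes-instance if and only if the system has a solution. Each element of $P\cup\{\bot\}$ is represented by fewer than $4h$ vertices: its leaves and the subdivision vertices between them in colors $1$ and $2$. Let $X$ consist of the star centers and the vertices representing $\bot$ and the markers. Then $|X|\le18h$, and every component of $G_\cup-X$ has at most $4ch$ vertices. So the vertex integrity is at most $p$. Finally, deleting the vertices that represent an old gadget has the same effect as omitting this gadget before Step~1, while keeping all other labels.
\end{proof}

From now on, $\sigma$ denotes a distinguished channel. In a solution, points $u_0<u_1<\dots<u_N$ form a \emph{ruler of length $N$} if, for each $t<N$, the channel $\sigma$ contains a pair $(u_t,w)$ with $w\ge u_{t+1}$. A \emph{probe} consists of three new points $a,b,z$, where $(a,b)\in\sigma$ and a further channel contains $(a,z)$ and $(b,z)$. We call $z$ its \emph{tag}. A \emph{family} for a ruler is a set of probes that use the same further channel and whose points $a$ lie between $u_0$ and $u_N$.

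\begin{lemma}\label{lem:probes}
In every solution, a family for a ruler of length $N$ has at most $N$ probes. If it has exactly $N$ probes, numbered in the order of their tags, then $u_{t-1}<a_t<u_t<b_t$ for all $t\in[N]$, and $b_t<a_{t+1}$ for all $t<N$.
\end{lemma}
\begin{proof}
If $z<z'$ are tags, then (S1) places $a$ and $b$ before $a'$ and $b'$. If $u_{t-1}<a$, then (S1) for $\sigma$ gives $u_t<b$. Thus each of the $N$ intervals between consecutive ruler points contains the point $a$ of at most one probe, and all claims follow.
\end{proof}

\paragraph{The Doubling Construction.}
We define systems $\mc S_0\subseteq\mc S_1\subseteq\cdots$ with three channels $\sigma,\rho,\kappa$. The system $\mc S_0$ consists of two points $u_0,u_1$ with addresses $0,1$ and the pair $(u_0,u_1)\in\sigma$. To obtain $\mc S_{j+1}$ from $\mc S_j$, add $2^j$ \emph{doublers of level $j$}. Each has seven points $a,b,c,z,a^*,b^*,c^*$ and the pairs
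\[
 (a,b),(b,c),(a^*,b^*),(b^*,c^*)\in\sigma,\qquad
 (a,z),(b,z)\in\rho,\qquad
 (a,a^*),(b,b^*),(c,c^*)\in\kappa .
\]
Every point $a$ gets the address $2j+\frac12$. We designate a \emph{first} and a \emph{last} doubler, which coincide only for $j=0$. We use three increasing addresses for the tags: one for the first doubler, one for all intermediate ones, and one for the last (a single address for $j=0$). The point $a^*$ of the first doubler gets the address $2j+2$, and the point $c^*$ of the last doubler gets the address $2j+3$. Here and below, addresses of tags are chosen larger than all other addresses of the final system, and later families use larger addresses than earlier ones. The system $\mc S_L$ has $O(2^L)$ points and $O(L+1)$ addresses.

\begin{lemma}\label{lem:ruler}
Every solution of $\mc S_L$ contains a ruler of length $2^L$ whose ends have the addresses $2L$ and $2L+1$.
\end{lemma}
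\begin{proof}
This holds for $L=0$. Suppose that $u_0<\dots<u_N$ is such a ruler for $\mc S_j$, where $N=2^j$. The probes $(a,b,z)$ of the doublers of level $j$ form a family, and we number them as in Lemma~\ref{lem:probes}. The first doubler gets number $1$ and the last one number $N$. For $t<N$, the inequality $u_t<b_t$ and (S1) give $c_t>u_{t+1}>a_{t+1}$. Likewise, $a_N<b_N$ gives $b_N<c_N$. The channel $\kappa$ transfers the order of the points $a_t,b_t,c_t$ to their starred copies. Hence
\[
 a_1^*<b_1^*<a_2^*<b_2^*<\dots<a_N^*<b_N^*<c_N^*
\]
is a ruler of length $2N$, as witnessed by the pairs $(a_t^*,b_t^*)$ and $(b_t^*,c_t^*)$.
\end{proof}

The system $\mc S_L$ has the following \emph{standard solution}. Lay out disjoint \emph{zones} $0,\dots,L$ on the real line from left to right, where zone $j$ is a translate of $[-1,2^j+2]$ and carries these coordinates. Let $\eta>0$ be sufficiently small. Place the two points of $\mc S_0$ at $0$ and $1$ in zone $0$. For the $t$th doubler of level $j$, put
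\begin{align*}
 a_t&=t-\tfrac12+t\eta,& b_t&=a_t+1,& c_t&=a_t+2 &&\text{in zone }j,\\
 a^*_t&=2t-2-t\eta,& b^*_t&=a^*_t+1,& c^*_t&=a^*_t+2 &&\text{in zone }j+1 .
\end{align*}
The tags follow the zones, family by family and in the order of $t$. All pairs of $\sigma$ have the form $(x,x+1)$, and the intervals $[a_t,b_t]$ are disjoint and ordered like their tags. So $\sigma$ and $\rho$ satisfy (S1). The channel $\kappa$ does too, because within a level both the starred and the unstarred points appear in the order
\[
 a_1,b_1,\ \ a_2,c_1,b_2,\ \ a_3,c_2,b_3,\ \ \dots,\ \ a_N,c_{N-1},b_N,\ \ c_N .
\]
The points with addresses $2j$ and $2j+1$ lie close to $0$ and $2^j$ in zone $j$, so (S2) holds as well.

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound, add $2^L+1$ probes to $\mc S_L$ that use one new channel. Their points $a$ get the address $2L+\frac12$, and their tags get no address. By Lemmas~\ref{lem:probes} and~\ref{lem:ruler}, this system has no solution. If any one of these probes is removed, the standard solution extends to the others: put $a_t=t-\frac12+t\eta$ and $b_t=a_t+1$ in zone $L$, and append the tags in order.

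We apply Lemma~\ref{lem:channels}. Since $\Delta\ge2^p$, for large $p_0$ we can take $L\ge\Delta^{\varepsilon/2}$. The resulting no-instance contains an obstruction as an induced subinstance. This obstruction has vertex integrity at most $p$, and it meets each of the $2^L+1$ disjoint vertex sets that represent the added probes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Fix a $\NEXP$-complete language and a nondeterministic one-tape machine for it. We use the usual Cook--Levin tableau with windows of size $2\times3$~\cite{Sipser}, writing its rows one after another. This gives a fixed alphabet $\mathcal A=\{0,1\}^\ell$ with the following property. For an input $w$, there is a power of two $W=2^{|w|^{O(1)}}$ such that, with
\[
 N=W^2=2^L\qquad\text{and}\qquad \mathcal O=\{0,1,2,W,W+1,W+2\},
\]
we can compute in time $N^{O(1)}$ relations $\Omega_1,\dots,\Omega_{N-W-2}\subseteq\mathcal A^{\mathcal O}$ for which $w$ is accepted if and only if some string $\theta\in\mathcal A^N$ satisfies
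\begin{equation}\label{eq:windows}
 (\theta_{t+o})_{o\in\mathcal O}\in\Omega_t\qquad\text{for all }t .
\end{equation}
Windows that wrap around the end of a row are recognized by two adjacent border symbols and are exempt from the transition rules. So $\Omega_t$ depends on $t$ only in order to fix the first row and to demand acceptance at one position of the last row. In particular, the sequence $(\Omega_t)$ consists of $O(|w|+1)$ runs of equal relations.

\step{Construction.}
To $\mc S_L$ we add, for each $o\in\mathcal O$, a family of $N$ probes with its own channel, whose points $a$ have the address $2L+\frac12$. For each $t\in[N-W-2]$, we create a \emph{checker} for $\Omega_t$, which owns one probe of each of the six families. Using one address per run, we force the tags of family $o$ to appear as follows: first $o$ probes without an owner, then the probes of the checkers, run by run, and finally $W+2-o$ probes without an owner. For each $o\ne0$, a new channel contains the pair formed by the tags in the families $0$ and $o$ of each checker. Thus the checkers appear in the same order in all six families.

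Write $[x<y]$ for the truth value of $x<y$. For $x\ne y$ and $x'\ne y'$, a channel containing $(x,x')$ and $(y,y')$ enforces the \emph{equation} $[x<y]=[x'<y']$. Each equation below gets its own channel, which is shared by all checkers for the same relation.

To each probe $(a,b,z)$ of a checker, add points $x_e,y_e$ for $e\in[\ell]$, with the equations
\[
 [x_e<a]=[a<y_e]\qquad\text{and}\qquad[x_e<b]=[b<y_e].
\]
They say that $a$ and $b$ lie between $x_e$ and $y_e$. The bits $[x_e<y_e]$ form the \emph{symbol} of the probe. For each $e$, a channel $\gamma_e$ contains the pairs $(x_e,y_e)$ of all probes of all checkers.

Finally, write the relation of each checker as a conjunction of clauses over its $6\ell$ bits, one clause of width $s=6\ell$ for each excluded tuple. Every literal has the form $[x_e<y_e]$ or $[y_e<x_e]$. For a clause $\lambda_1\vee\dots\vee\lambda_s$, add points $v_0,\dots,v_s$ with the equations $[v_{j-1}<v_j]=\lambda_j$ for $j\in[s]$ and $[v_0<v_s]=[a<b]$, where $a,b$ belong to the checker's probe in family $0$. Given that $a<b$, these points can be ordered accordingly if and only if some $\lambda_j$ is true.

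The system has a constant number of channels, gadgets of constant size, $O(N)$ points, and $O(L+|w|)=|w|^{O(1)}$ addresses.

\step{Correctness.}
In a solution, the $t$th checker is a checker for $\Omega_t$, and its probe in family $o$ has number $t+o$ in that family. By Lemma~\ref{lem:probes}, the ruler point $u_{t+o}$ lies between the points $a<b$ of this probe, and hence between $x_e$ and $y_e$. If two pairs of $\gamma_e$ enclose a common point, then (S1) forces them to have the same direction. So all probes of checkers with the same number $j$ have the same symbol $\theta_j$. The clauses ensure~\eqref{eq:windows}.

Conversely, let $\theta$ satisfy~\eqref{eq:windows}. We extend the standard solution. Place the $j$th probe of family $o$ in zone $L$ at $a=j-\frac12+j\eta+o\eta^2$ and $b=a+1$. If it has an owner, place $x_e$ and $y_e$ at $a-e\eta^3$ and $b+e\eta^3$, in the order given by the $e$th bit of $\theta_j$. Append the tags family by family, and then the clause points checker by checker, ordered so as to satisfy their equations. For small $\eta$, the points of probes with number $j$ in zone $L$ precede those of probes with number $j+1$, and owned probes with the same number are translates of each other there. So $\sigma$, the family channels, and the channels $\gamma_e$ satisfy (S1). In each remaining channel, the pairs of a single checker satisfy (S1), and they precede the pairs of later checkers in both coordinates. Condition (S2) holds by construction.

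\step{Running times.}
Apply Lemma~\ref{lem:channels}. If $k\ge3$ is fixed, take the least $p\ge p_0$ for which $\Delta^\varepsilon$ is at least the number of addresses. If $p\ge p_0$ is fixed, take the least such $k\ge3$. In both cases $\Delta=|w|^{O(1)}$, and the instance is constructed in time $2^{|w|^{O(1)}}$. Algorithms as in the two statements would therefore decide our $\NEXP$-complete language in time $2^{|w|^{O(1)}}$ and $2^{2^{|w|^{o(1)}}}$, respectively.

For the last claim, describe the instance $\mc I'$ of Lemma~\ref{lem:truncate} by $G_\cup[X]$, one component of each type, and the multiplicities in binary. This description has length $(k+2)^{O(p^2)}$. Deciding \ssefe\ on instances described in this way is in $\NEXP$, so if $\EXP=\NEXP$ it takes deterministic time $2^{(k+2)^{O(p^2)}}$.
\end{proof}

\section{Concluding Remarks}

For all $k\ge3$ and all but finitely many $p$, our results determine the double logarithm of the size of the largest obstruction up to a constant factor: it is $\Theta(p^2\log(1+k/p))$. Under the assumptions of Theorem~\ref{thm:time}, the parameter dependence of the running time is one exponential larger than this size. We have not tried to optimize the constants. The question of~\cite{DFFGPR26} about instances without the sunflower property remains open. Our proof relies on that property in two ways: shared edges are never crossed, and the input graphs can be redrawn one at a time by Fact~\ref{fact:js}. It would also be interesting to determine the true parameter dependence for the other problems that have been solved by Ramsey pruning.

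\end{document}
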